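\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\eps}{\varepsilon}

\title{Quantitative convergence of weak almost K\"ahler-Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a Fano manifold whose modified K-energy is bounded below, we prove a \L ojasiewicz inequality and a stability inequality for all K\"ahler metrics with a lower bound of the Bakry-\'Emery Ricci curvature. They show that every sequence of weak almost K\"ahler-Ricci solitons converges, at an explicit rate, to one and the same possibly singular soliton. The estimates for the energy and for the $L^2$-distortion distance are optimal up to a logarithm. If the manifold carries no soliton, the potentials on the continuity path grow exactly like $\log\frac1{1-s}$.
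\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

In [WZ2], Wang and Zhu considered a Fano manifold $M$ with a reductive holomorphic vector field $X$ whose modified K-energy $\M$ is bounded below. They proved that, along some sequence $s_i\to1$, the solutions of
\begin{equation}\label{path}
\Ric_X(\omega_s):=\Ric(\omega_s)-L_X\omega_s=s\omega_s+(1-s)\alpha
\end{equation}
have a Gromov-Hausdorff limit which is a K\"ahler-Ricci soliton away from a set of complex codimension at least 2. Here $\alpha\in2\pi c_1(M)$ is a fixed K\"ahler form. They obtained the same conclusion for other sequences of weak almost K\"ahler-Ricci solitons under three further conditions, [WZ2, (4.1)--(4.3)].

The qualitative picture is now well understood. The limit is a $\mathbb Q$-Fano variety [JWZ], [DS]. The K-polystable degeneration of $(M,X)$ is unique [LWX], [HL]. The K\"ahler-Ricci flow deforms any Fano manifold to a singular soliton [Ba], [CW], [CSW]. On the other hand, the rates of convergence known to us all require a \emph{smooth} limit, near which one has a Kuranishi slice or a \L ojasiewicz-Simon inequality. This is the setting of Chen-Sun [CS], of Sun-Wang [SuW], and of the recent work of Lam [La] on K-semistable Fano manifolds. The present paper gives rates with no assumption on the limit.

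The proof has two main ingredients. First, we transplant the singular soliton to the nearby smooth fibres in the Hilbert scheme with a polynomially small error (Sections 2 and 3). Together with the convexity of the Ding functional, this replaces the \L ojasiewicz-Simon inequality. Second, every metric with $\Ric_X$ bounded below lies on a path \eqref{path}, and along this path the drop of $\M$ controls the change of the distance function (Section 4).

Let $n=\dim M\ge2$. All metrics lie in $2\pi c_1(M)$ and are invariant under the compact torus $T$ generated by $\operatorname{Im}X$. Put
$$\eps(\omega)=\M(\omega)-\inf\M,\qquad \eta(\omega)=\int_M|\Ric_X(\omega)-\omega|\,\omega^n .$$
Up to the sign of $X$, a sequence of weak almost K\"ahler-Ricci solitons on $(M,X)$ satisfies $\Ric_X(\omega_i)\ge-\Lambda\omega_i$ and $\eta(\omega_i)\to0$. We equip $(M,\omega)$ with the probability measure proportional to $e^\theta\omega^n$, where $\theta$ is the potential of $X$. Besides $d_{GH}$ we use the $L^2$-distortion distance of metric measure spaces [St],
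$$\mathbf d(Z,Z')^2=\inf_\pi\iint|d_Z(x,y)-d_{Z'}(x',y')|^2\,d\pi(x,x')\,d\pi(y,y'),$$
where $\pi$ runs over the couplings of the two measures. Our main result is the following.

\begin{theo}\label{main1}
Suppose that $\M$ is bounded below. Then there is a $\mathbb Q$-Fano variety $Y$ with a K\"ahler-Ricci soliton, singular in complex codimension at least 2, with the following property. For each $\Lambda\ge1$ there are $\eps_0,C>0$, depending only on $M,X,\Lambda$, such that every metric with $\Ric_X(\omega)\ge-\Lambda\omega$ satisfies
\begin{align}
\eps&\le C\eta\log\tfrac1\eta&&\text{if }\eta=\eta(\omega)\le\eps_0,\label{loj}\\
\mathbf d((M,\omega),Y)^2+d_{GH}((M,\omega),Y)^{2n+2}&\le C\eps\log\tfrac1\eps&&\text{if }\eps=\eps(\omega)\le\eps_0.\label{stab}
\end{align}
In particular, every sequence of weak almost K\"ahler-Ricci solitons on $(M,X)$ converges to $Y$. So does every minimizing sequence of $\M$ with $\Ric_X$ uniformly bounded below.
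\end{theo}

No subsequence is taken, and neither a bound on $|X|$ nor any of the conditions [WZ2, (4.1)--(4.3)] is assumed. The lower bound of $\M$ is necessary for weak almost solitons to exist (Proposition \ref{competitor}). For the path \eqref{path} we can say more.

\begin{theo}\label{main2}
Suppose that $\M$ is bounded below, fix $\alpha$, and write $\omega_s=\alpha+\ddb\phi_s$ and
$$\delta(s)=\mathbf d((M,\omega_s),Y)^2+d_{GH}((M,\omega_s),Y)^{2n+2}.$$
Then there is $C$ such that, for $s$ close to $1$ and all $l\ge1$,
\begin{equation}\label{rate}
\delta(s)\le C(1-s)\log\frac1{1-s},\qquad \frac1l\sum_{k=1}^l2^k\delta(1-2^{-k})\le C.
\end{equation}
Thus $\delta(s_i)=O(1-s_i)$ for a sequence $s_i\to1$. If $(M,X)$ admits no K\"ahler-Ricci soliton, then
\begin{equation}\label{growth}
C^{-1}\log\frac1{1-s}\le\osc\phi_s\le C\log\frac1{1-s}.
\end{equation}
\end{theo}

The power of $\eta$ in \eqref{loj} and the power of $\mathbf d$ in \eqref{stab} cannot be improved (Proposition \ref{sharp}). We have not been able to remove the logarithms in Theorem \ref{main1}, and we do not claim that the exponent $2n+2$ is optimal. The constants come from a compactness argument and are not effective.

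Section 1 shows that the extra conditions of [WZ2] always hold. Section 2 approximates the potential of the limit by plurisubharmonic functions on projective space. In Section 3 we construct approximate solitons and prove \eqref{loj}. Section 4 treats the distance functions. In Section 5 we finish the proofs and deduce a rate for the K\"ahler-Ricci flow.

\section{Estimates under a Bakry-\'Emery lower bound}

In this section we fix notation and verify the hypotheses of the known compactness theorem. The lower bound of $\M$ is not used before Section 4.

Let $L=-K_M$, and let $\mathcal H$ be the space of $T$-invariant Hermitian metrics $e^{-\varphi}$ on $L$ with $\omega=\ddb\varphi>0$. We also regard $e^{-\varphi}$ as a volume form. Define $\theta$ by $L_X\omega=\ddb\theta$ and $\int e^\theta\omega^n=\int\omega^n=V$. Then $\theta_{\varphi+v}=\theta_\varphi+X(v)$, and $\theta$ is bounded independently of $\varphi$ [Zh]. Set
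$$\mu=\frac{e^\theta\omega^n}V,\qquad\nu=\frac{e^{-\varphi}}{\int e^{-\varphi}},\qquad w=\log\frac{d\nu}{d\mu},\qquad\Delta_X=\Delta+X,$$
where $\Delta=g^{i\bar j}\partial_i\partial_{\bar j}$. Then $\Ric_X(\omega)=\omega+\ddb w$. We write $\|\mu-\nu\|$ for the total variation norm. Along a path in $\mathcal H$ we have $\dot\mu=(\Delta_X\dot\varphi)\mu$. Let $E$ be the energy defined by $\dot E=\int\dot\varphi\,d\mu$, and put
$$\D=-E-\log\int_Me^{-\varphi},\qquad\M=\D-\int_Mw\,d\mu .$$
Then $\dot\M=-\int w\,d\dot\mu$, so $\M$ is the modified K-energy of [TZ2] up to a constant. Jensen's inequality gives $\M\ge\D$.

Let $\K(\Lambda)$ be the set of metrics with $\Ric_X(\omega)\ge-\Lambda\omega$, and $\K(\Lambda,D)$ the subset with diameter at most $D$. In this section constants depend only on $M,X,\Lambda$, and on $D$ when it occurs.

\begin{lem}\label{Xbound}
On $\K(\Lambda)$ we have $|X(w)|+|\nabla\theta|\le C$.
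\end{lem}

\begin{proof}
Since $\varphi+w/(\Lambda+2)\in\mathcal H$, the bound on $\theta$ gives $|X(w)|\le C$. Futaki's identity says that $\Delta_X\theta+\theta+X(w)$ is constant. As $\int\Delta_X\theta\,d\mu=0$, we get $|\Delta_X\theta|\le C$. The Hessian of $\theta$ is $J$-invariant, so $\Ric-\operatorname{Hess}\theta\ge-\Lambda g$. Hence the weighted heat semigroup satisfies $\|\nabla P_tf\|_\infty\le Ct^{-1/2}\|f\|_\infty$ for $t\le1$ [BGL]. Apply this to $\theta=P_1\theta-\int_0^1P_t\Delta_X\theta\,dt$.
\end{proof}

Thus the comparison geometry of [WW], [WZ1] applies. On balls of bounded radius we have volume doubling and the segment inequality. On $\K(\Lambda,D)$ this gives $\mu(B(x,r))\ge cr^{2n}$ for $r\le1$, and
\begin{equation}\label{segment}
\int_{A\times B}\Big(\int_{\gamma_{xy}}F\Big)d\mu(x)d\mu(y)\le C(\mu(A)+\mu(B))\int_MF\,d\mu
\end{equation}
for $F\ge0$ and measurable $A,B\subset M$, where $\gamma_{xy}$ is a minimizing geodesic. In particular the Poincar\'e and Sobolev constants are uniform on $\K(\Lambda,D)$. With $\bar f=\int f\,d\mu$, it follows that
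\begin{equation}\label{green}
\|f-\bar f\|_{L^1}+\|\nabla f\|_{L^1}\le C\|\Delta f\|_{L^1},\qquad\sup(f-\bar f)\le C\|(\Delta f)_-\|_{L^{2n}}.
\end{equation}
The first inequality is dual to Moser's $L^\infty$-estimate for $\Delta v=f_0+\operatorname{div}F$ with bounded data. The second follows from the first and Moser's estimate for subsolutions.

\begin{lem}\label{small}
There are $\eta_0,D>0$ such that any $\omega\in\K(\Lambda)$ with $\eta\le\eta_0$ has diameter at most $D$ and satisfies
$$\|\mu-\nu\|+|\bar w|+\|\Delta_Xw\|_{L^1}\le C\eta,\qquad\sup w\le C\eta^{1/2n}.$$
The diameter bound also holds whenever $\Ric_X(\omega)\ge\omega/2$.
\end{lem}

\begin{proof}
The diameter bound is an integral Myers theorem (compare [Au]). Let $F=|\Ric_X(\omega)-\omega|$. On a minimizing geodesic $\gamma$ of length $l$, use the second variation formula with $\sin(\pi t/l)$, and integrate the term $\operatorname{Hess}\theta$ by parts. Lemma \ref{Xbound} gives $l/2\le C/l+C+C\int_\gamma F$. So $l\le D_0$ if $\int_\gamma F\le1$. The same computation bounds $l$ if $\Ric_X(\omega)\ge\omega/2$.

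Let $r=10(D_0+3)$. By Fubini's theorem and doubling, there is $x$ with $\int_{B(x,r)}F\,d\mu\le C\eta\,\mu(B(x,r))$. Suppose that $d(x,y)=D_0+3$ for some $y$. The local segment inequality gives a minimizing geodesic from $B(x,1)$ to $B(y,1)$ with $\int_\gamma F\le C\eta$. This is impossible for small $\eta$, so the diameter is bounded.

Next, $\Delta w\ge-C$ and $\|\Delta w\|_{L^1}\le C\eta$. By \eqref{green},
$$\|w-\bar w\|_{L^1}+\|X(w)\|_{L^1}\le C\eta,\qquad\sup(w-\bar w)\le C\eta^{1/2n}.$$
Hence $1\le e^{-\bar w}=\int e^{w-\bar w}d\mu\le1+C\eta$. Since $\|\mu-\nu\|=\int|e^w-1|\,d\mu$, the lemma follows.
\end{proof}

\begin{prop}\label{flowcond}
Let $\omega\in\K(\Lambda)$ and $\eta=\eta(\omega)\le\eta_0$. Along the modified K\"ahler-Ricci flow $\dot\varphi=-w$ starting at $\omega$, we have $|X|\le C$ for $t\le1$, and
$$\int_0^1dt\int_M|R-\Delta\theta-n|\,\omega_t^n\le C\eta^{1/4n}.$$
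\end{prop}

\begin{proof}
Along the unmodified flow, $(\partial_t-\Delta)|X|^2=|X|^2-|\nabla X|^2$. The two flows differ by automorphisms preserving $X$, so the maximum principle bounds $|X|$.

Put $a=\int w\,d\nu\ge0$ and $\sigma=\Delta_Xw$. Then $\dot\mu=-\sigma\mu$, and
$$\dot w=\Delta_Xw+w-a,\qquad\dot\sigma=\Delta_X\sigma+\sigma+|\partial\bar\partial w|^2.$$
Initially $\sigma\ge-C$, so this persists for $t\le1$. Hence $\frac d{dt}\int\sigma_-d\mu\le C\int\sigma_-d\mu$, and $\int|\sigma|d\mu=2\int\sigma_-d\mu\le C\eta$. Also $a\le\sup w\le C\eta^{1/2n}$ by the maximum principle, and
$$\frac d{dt}(-\bar w)=-\bar w+a-\int_M|\partial w|^2d\mu .$$
Since $-\bar w\ge0$, integration gives $\int_0^1\int|\partial w|^2d\mu\,dt\le C\eta^{1/2n}$. Finally, $R-\Delta\theta-n=\sigma-X(w)$.
\end{proof}

\section{A regularization of the limit potential}

In this section we approximate the potential of the limit soliton with polynomial control. The use of Bergman kernels at all scales for such a purpose is due to Guo-Ko\l odziej-Song-Sturm [GKSS], who work under a lower bound of the ordinary Ricci curvature.

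Let $\omega\in\K(\Lambda,D)$. We give $H_j=H^0(M,jL)$ the norm $\|\sigma\|^2=j^n\int|\sigma|^2e^{-j\varphi}d\mu$. By [JWZ, Remark 3.2],
\begin{equation}\label{sections}
\sup|\sigma|_{j\varphi}+j^{-1/2}\sup|\nabla\sigma|_{j\varphi}\le C\|\sigma\|.
\end{equation}
For a unit vector $\hat x\in-L$ over $x\in M$, let $e_j(\hat x)\in H_j^*$ be the evaluation at $\hat x^{\otimes j}$.

\begin{lem}\label{bergman}
There is an integer $m_0>\Lambda$ such that $C^{-1}\le|e_j|\le C$ for all multiples $j$ of $m_0$, uniformly in $j$ and in $\omega\in\K(\Lambda,D)$.
\end{lem}

\begin{proof}
We use the following form of the theorem of Liu-Sz\'ekelyhidi, proved in [ZK]. If a polarized K\"ahler manifold has $\Ric>-1$ and satisfies $\|f\|^2_{2n/(n-1)}\le A(\|\nabla f\|_2^2+\|f\|_2^2)$, then its Bergman kernel at some level $l(n,A)$ lies between two positive constants depending only on $n,A$.

For an integer $k>\Lambda$, put $\tilde\omega=k\omega$ and solve
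$$\omega'=\tilde\omega+\ddb v,\qquad\omega'^n=e^{v+\theta}\tilde\omega^n$$
by the Aubin-Yau theorem. Then $|v|\le\sup|\theta|$ and $\Ric(\omega')=\Ric_X(\omega)+k\omega-\omega'>-\omega'$. The Hermitian metrics and volume forms of $(kL,\omega')$ and $(kL,\tilde\omega)$ are uniformly equivalent. So it suffices to bound the Sobolev constant of $\omega'$ independently of $k$. By [He], it is enough to bound from below the volume $\beta=\int_B\tilde\omega^n$ of each unit $\omega'$-ball $B$. For this we adapt an argument of Fu-Guo-Song [FGS].

Suppose that $\beta$ is small. Choose a smooth $F$ with $0\le F\le\beta^{-1/2n}$, equal to $\beta^{-1/2n}$ on $B$, whose support has volume at most $2\beta$. Solve
$$(\tilde\omega+\ddb f)^n=e^f(1+F)\tilde\omega^n.$$
All integrals and norms below refer to $\tilde\omega$, whose Sobolev constant is uniform in $k$. We have $f\le0$ and $\int(1-e^f)\le\int F$. So $A_a=\{f<-a\}$ has small volume for $a\ge1$. Testing the equation against $f_a=(-f-a)_+$ gives $\int|\partial f_a|^2\le n\int f_aF$. As $|A_a|$ is small, the $L^2$-term in the Sobolev inequality can be absorbed. Since $\|F\|_{2n}\le2$, H\"older's inequality gives
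$$(b-a)|A_b|^{\frac{n-1}{2n}}\le\|f_a\|_{\frac{2n}{n-1}}\le C|A_a|^{\frac12}\qquad(b>a\ge1).$$
By De Giorgi's lemma $f\ge-C$, and so $|f-v|\le C_0$.

On $B$, the arithmetic-geometric mean inequality gives $n+\Delta'(f-v)\ge c\beta^{-1/2n^2}$. Let $r$ be the $\omega'$-distance from the centre of $B$. The function $f-v-3C_0r^2$ attains its maximum over $\bar B$ inside $B$. There $\Delta'(f-v)\le C$, by the Laplacian comparison in the barrier sense. Hence $\beta\ge c$.
\end{proof}

\begin{lem}\label{skoda}
Let $j,k,m$ be multiples of $m_0$. If $j\ge(n+3)k$, the multiplication $H_k\otimes H_{j-k}\to H_j$ has a right inverse of norm at most $C$. If $m\ge(n+2)m_0$, the multiplication $H_m^{\otimes d}\to H_{dm}$ has a right inverse of norm at most $C(m,d)$.
\end{lem}

\begin{proof}
Skoda's theorem [Sk] says the following. Let $g=(g_a)$ be sections of a line bundle $G$, and let $(G',h')$ be a semipositive line bundle. Then a section $f$ of $K_M+G'+(n+2)G$ can be written as $f=\sum g_af_a$ with
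$$\sum_a\int|f_a|_{h'}^2|g|^{-2(n+1)}\le(n+1)\int|f|_{h'}^2|g|^{-2(n+2)},$$
provided that the right side is finite. Take for $g$ an orthonormal basis of $H_k$, and take $h'=e^{-(j-(n+2)k)\varphi}\mu$. The curvature of $h'$ is at least $(k-\Lambda)\omega$. So Lemma \ref{bergman} gives the first statement. For the second, split off factors of degree $m_0$ until degree $m$ remains, and regroup them using \eqref{sections}.
\end{proof}

From now until Proposition \ref{glue}, we fix $\omega_i\in\K(\Lambda)$ with $\eta(\omega_i)\to0$, and constants may depend on this sequence. By Section 1, the diameters and $|X|$ are bounded and [WZ2, (4.1)--(4.3)] hold. So the following result applies ([WZ2, Theorem 4.2], and [JWZ, Corollary 1.4 and Section 8]).

\begin{theo}\label{compact}
A subsequence of $(M,\omega_i)$ converges in the measured Gromov-Hausdorff sense to a K\"ahler-Ricci soliton $(Y,\omega_Y)$, singular in complex codimension at least 2. For sufficiently divisible $m$, the embeddings $M\to\mathbb P^N$ given by orthonormal bases of $H_m$ subconverge to a homeomorphism of $Y$ onto a log terminal $\mathbb Q$-Fano variety with $\mathcal O(1)=-mK_Y$.
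\end{theo}

Fix such an $m$ as in Lemma \ref{skoda}, and use bases of weight vectors, so that $T$ acts on $\mathbb P^N$ in a fixed way. Let $\varphi_\FS=\frac1m\log|Z|^2$ and $\omega_\FS=\ddb\varphi_\FS$. By \eqref{sections} and Lemma \ref{bergman}, the embeddings and the functions
$$u_i=\varphi_i-\varphi_\FS=-\tfrac1m\log|e_m|^2$$
are uniformly Lipschitz. So we may assume that the graphs of $u_i$ converge to the graph of some $u\in C^0(Y)$, and $\omega_Y=\omega_\FS+\ddb u\ge c\,\omega_\FS$. Since $\|\mu_i-\nu_i\|\to0$, the limit satisfies $\mu_Y=\nu_Y$. Thus it is a soliton for $X$ in the sense of [BW]. By [BW], $u$ is smooth on $Y_{\rm reg}$, and the identity component of $\operatorname{Aut}(Y,X)$ is the complexification of its subgroup of isometries.

Let $z_i$ be the Hilbert point of the $i$-th embedding, and write $M_z$ for the subscheme with Hilbert point $z$. A homogeneous polynomial vanishing on $Y$ is $o(1)$ on $M_{z_i}$. By Lemma \ref{skoda}, it is therefore a limit of polynomials vanishing on $M_{z_i}$. So $z_i\to z_0$, where $M_{z_0}=Y$ as a scheme.

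\begin{prop}\label{reg}
There is $p_1$ with the following property. For small $\rho>0$, there is a smooth $T$-invariant $\omega_\FS$-psh function $v$ on the $\rho^{p_1}$-neighbourhood of $Y$ in $\mathbb P^N$ such that
$$|v(Z)-u(y)|\le C\rho\qquad\text{whenever }y\in Y,\ \dist(Z,y)<\rho^{p_1}.$$
\end{prop}

\begin{proof}
Fix $i$. For each multiple $j$ of $m$ we construct a homogeneous polynomial map $P_j:H_m^*\to H_j^*$ of degree $j/m$ such that
\begin{equation}\label{poly}
|P_j(Z)-e_j(\hat x)|\le j^{p}|Z-e_m(\hat x)|
\end{equation}
whenever the right side is at most $1$. Here $p$ is independent of $i$ and $j$.

For $j<(n+3)m$, use the transpose of the second right inverse in Lemma \ref{skoda}. For larger $j$, put $k=m\lfloor j/((n+3)m)\rfloor$. Then $k,j-k\le\kappa j$ with $\kappa=1-\frac1{2n+6}$. Let $A$ be the transpose of the first right inverse, so that $e_j=A(e_k\otimes e_{j-k})$, and define $P_j=A(P_k\otimes P_{j-k})$. By induction and Lemma \ref{bergman}, the left side of \eqref{poly} is at most $C(\kappa j)^p|Z-e_m(\hat x)|$. This proves \eqref{poly} once $C\kappa^p\le1$.

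The function $v=\frac1j\log|P_j(Z)|^2-\frac1m\log|Z|^2$ is $\omega_\FS$-psh. Let $j$ be large. Within distance $j^{-p-1}$ of a point $x\in M_{z_i}$, it is smooth and $|v-u_i(x)|\le C/j$, by \eqref{poly} and Lemma \ref{bergman}. Take $j$ comparable to $1/\rho$ and $p_1=p+2$. Then take $i$ so large that the graphs of $u_i$ and $u$ are $\rho^{p_1}$-close, and average $v$ over $T$.
\end{proof}

\section{An estimate for the modified K-energy}

We now construct approximate solitons on $M$ and use them to prove \eqref{loj}. Let $G$ be the centralizer of $T$ in $GL(N+1,\mathbb C)$. All $z_i$ lie in one $G$-orbit $\mathcal O$. The identity component $H$ of the stabilizer of $z_0$ is the complexification of $K=H\cap U(N+1)$, because isometries of $\omega_Y$ preserve the $L^2$-product. The first lemma is a uniform version of a well-known slice argument [Do], [CSW].

\begin{lem}\label{slice}
After passing to a subsequence and moving $z_i$ by elements of $G$ tending to the identity, the $z_i$ lie in a set $\N\subset\mathcal O$ with the following property. For each $z\in\N$ there is a one-parameter subgroup $\lambda:\mathbb C^*\to H$, with $\lambda(S^1)\subset K$ and weights bounded by $C$, such that
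$$\lambda(\zeta)z\in\N,\qquad\dist(\lambda(\zeta)z,z_0)\le C|\zeta|\dist(z,z_0)\qquad(0<|\zeta|\le1).$$
The set $\N$ can be taken inside any given neighbourhood of $z_0$.
\end{lem}

\begin{proof}
Embed the Hilbert scheme equivariantly in a projective space $\mathbb P(W)$, and lift $z_0$ to $\hat z_0\in W$. Choose $H$-invariant splittings $\mathfrak g=\mathfrak h\oplus\mathfrak m$ and $W=\mathbb C\hat z_0\oplus\mathfrak m\hat z_0\oplus W'$. We identify $\xi\in W'$ with $[\hat z_0+\xi]$. The group $H$ acts linearly on this slice. On an $H$-invariant Zariski neighbourhood $W''$ of $0$ in $W'$, the space $\mathfrak m\xi$ is a complement to the tangent space of the slice. So we may move $z_i$ into $W''$. Moreover, $\mathcal O\cap W''$ is smooth with tangent space $\mathfrak h\xi$, and hence is a finite union of $H$-orbits. Thus a subsequence of $z_i$ lies in a single $H$-orbit, whose closure contains $0$. Let $\N$ be the part of this orbit in a small $K$-invariant ball about $0$.

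Let $\xi\in\N$. By the Hilbert-Mumford criterion, some $K$-translate of $\xi$ has only positive weights under a one-parameter subgroup of a fixed complexified maximal torus of $K$. This subgroup can be chosen to depend only on the set of torus weights which occur in the translate. So finitely many subgroups suffice up to $K$-conjugation, and $|\lambda(\zeta)\xi|\le|\zeta||\xi|$.
\end{proof}

Let $S$ be the normalization of $\overline{\mathcal O}$. Near the finitely many points of $S$ over $z_0$, the fibres $M_z$ are normal and irreducible. On the relative smooth locus, the line bundle $K_{\rm rel}^m\otimes\mathcal O(1)$ is trivial on the generic fibre. It is therefore given by a vertical divisor, and so is pulled back from $S$. Choose an algebraic trivialization near each point over $z_0$. It turns $e^{-\varphi_\FS}$ into volume forms $\Omega_z$ on $(M_z)_{\rm reg}$, which we normalize by $e^{-u}\Omega_{z_0}=\mu_Y$. We take $\N$ so small that each disc $\zeta\mapsto\lambda(\zeta)z$ lifts to one of these neighbourhoods.

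Let $f_a$ be an orthonormal basis of the polynomials of a large degree $d$ which vanish on $Y_{\rm sing}$, and put
$$\chi=\frac1{md}\log\frac{\sum|f_a|^2}{|Z|^{2d}}.$$
This function is $K$-invariant and $\omega_\FS$-psh, with polar set $Y_{\rm sing}$. We may assume $\chi\le0$. Taking the $f_a$ to be weight vectors, one sees that $X(\chi)$ is bounded.

\begin{lem}\label{mass}
There is $\gamma\in(0,1)$ such that $\int_{M_z}e^{-\gamma\chi}\Omega_z\le C$ for all $z\in\N\cup\{z_0\}$.
\end{lem}

\begin{proof}
Since $Y$ is log terminal, the integral over $Y$ is finite for small $\gamma$. For $a>0$, the function $\chi_a=\frac1{md}\log(e^{md\chi}+a)$ is smooth and $\omega_\FS$-psh. Given $z\in\N$, put
$$F(\zeta)=-\log\int_{M_{\lambda(\zeta)z}}e^{-\gamma\chi_a}\Omega_{\lambda(\zeta)z}.$$
By Berndtsson's theorem [Be], $F$ is subharmonic for $\zeta\ne0$. Our family is a special degeneration. For such a family, the fibrewise volume of a continuous metric on $-K_{\rm rel}$ is continuous at the central fibre ([Li, proof of Theorem 4], see also [WZ3, Lemma 4.3]). So $F(0)$ is at most the mean of $F$ on the unit circle.

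For $|\zeta|=1$, the element $\lambda(\zeta)\in K$ carries $\Omega_z$ to a constant multiple of $\Omega_{\lambda(\zeta)z}$. Comparing the two near a smooth point of $Y$, we see that this multiple is uniformly bounded above and below. Hence $F(0)\le F(1)+C$, with $C$ independent of $z$ and $a$. Let $a\to0$.
\end{proof}

\begin{prop}\label{glue}
There is $a>0$ such that, for $z\in\N$ close to $z_0$, the manifold $M_z$ carries $\varphi_z\in\mathcal H$ with
$$|\varphi_z-\varphi_\FS|\le C,\qquad\|\mu_{\varphi_z}-\nu_{\varphi_z}\|\le C\dist(z,z_0)^a.$$
\end{prop}

\begin{proof}
We use chordal distances, and the fact that a positive semialgebraic function of $\rho$ lies between two powers of $\rho$ for small $\rho>0$ [BCR]. Put $Y_\rho=Y\cap\{\chi\ge\log\rho\}$.

\emph{Step 1.} We claim that $\|u\|_{C^2(Y_{\rho^3},\omega_\FS)}\le\rho^{-p_2}$ for some $p_2$. By the fact just recalled, each point of $Y_{\rho^3}$ is the centre of a coordinate ball of radius $\rho^C$ in $Y_{\rm reg}$ with the following properties. On it, $\omega_\FS$ is uniformly equivalent to the Euclidean metric, the $C^3$-norms of $\varphi_\FS$ and $X$ are at most $\rho^{-C}$, and $\Omega_{z_0}\le\rho^{-C}\omega_\FS^n$. The soliton equation and $\omega_Y\ge c\,\omega_\FS$ then give $\omega_Y\le\rho^{-C}\omega_\FS$ there.

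Pulling back $\omega_Y$ by the flow of $\operatorname{Re}X$ and rescaling, we obtain a K\"ahler-Ricci flow with the same kind of bounds, on half of the ball and for a time $\rho^C$. The local estimate of Sherman-Weinkove [ShW] bounds the first derivatives of such a flow polynomially in the metric bound, the inverse radius and the inverse time. So $\|\omega_Y\|_{C^1}\le\rho^{-C}$ on a smaller ball. The claim follows from the Schauder estimate for the Euclidean Laplacian.

\emph{Step 2.} Let $p_3=p_1+p_2+1$, and let $\iota:Y_{\rho^3}\to M_z$ send each point to the nearest point of $M_z$. The family is proper, and smooth along $Y_{\rm reg}$. So for fixed $\rho$, and $z\in\mathcal O$ close enough to $z_0$, we have:
\begin{itemize}
\item[(a)] $M_z$ lies within distance $\rho^{p_3}$ of $Y$, and $\iota$ is a $T$-equivariant smooth embedding which moves points by at most $\rho^{p_3}$;
\item[(b)] $\iota^*J-J$, $\iota^*\omega_\FS-\omega_\FS$ and $\iota^*X-X$ have $C^1$-norm at most $\rho^{p_3}$, and $|\iota^*\Omega_z/\Omega_{z_0}-1|\le\rho$;
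\item[(c)] $|\chi\circ\iota-\chi|\le1$, and $\chi\le1+\log\rho$ on $M_z\setminus\iota(Y_\rho)$.
\end{itemize}
These conditions are semialgebraic in $(z,\rho)$; smoothness of $\iota$ is ensured by asking that the nearest point be unique and nondegenerate. Hence they hold whenever $\rho$ is small and $\dist(z,z_0)\le\rho^{p_4}$, for some $p_4$. We take $\rho=\dist(z,z_0)^{1/p_4}$.

\emph{Step 3.} With $v$ from Proposition \ref{reg}, define
\begin{align*}
U&=(1-2\rho)\,u\circ\iota^{-1}+\rho\chi&&\text{on }\iota(Y_{\rho^3}),\\
U'&=(1-2\rho)\,v+\tfrac32\rho\log\rho&&\text{on }M_z.
\end{align*}
By Step 1 and (b),
\begin{equation}\label{transplant}
\iota^*\big(\omega_\FS+\ddb(u\circ\iota^{-1})\big)=\omega_Y+O(\rho),\qquad\iota^*\big(X(U)\big)=X(u)+O(\rho).
\end{equation}
Since $\omega_Y\ge c\,\omega_\FS$, both $U$ and $U'$ are strictly $\omega_\FS$-psh. By (a) and Proposition \ref{reg},
$$U-U'=\rho\big(\chi-\tfrac32\log\rho\big)+O(\rho).$$
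For small $\rho$ this exceeds $\rho$ on $\iota(Y_\rho)$, and is less than $-\rho$ on $\iota(Y_{\rho^3}\setminus Y_{\rho^2})$. So a regularized maximum of $U$ and $U'$ extends by $U'$ to a smooth function $u_z$ on $M_z$. It is bounded, $T$-invariant and strictly $\omega_\FS$-psh, and it equals $U$ on $\iota(Y_\rho)$. Put $\varphi_z=\varphi_\FS+u_z$.

Let $\mu'=\iota_*(\mu_Y|_{Y_\rho})$. By Lemma \ref{mass}, its mass is at least $1-C\rho^\gamma$. By \eqref{transplant}, $\mu_{\varphi_z}\ge(1-C\rho)\mu'$. By (b), the measure $e^{-u_z}\Omega_z$ equals $(1+O(\rho\log\frac1\rho))\mu'$ on $\iota(Y_\rho)$. By (c) and Lemma \ref{mass}, it has mass at most $C\rho^\gamma$ elsewhere. Thus both probability measures $\mu_{\varphi_z}$ and $\nu_{\varphi_z}$ are within $C\rho^\gamma$ of $\mu'$.
\end{proof}

Along the weak geodesic from $\varphi$ to $\varphi'$, the energy $E$ is affine and $\D$ is convex [Be], [BW]. The initial velocity is bounded by $\sup|\varphi'-\varphi|$. Therefore
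\begin{equation}\label{convex}
\D(\varphi)-\D(\varphi')\le\|\mu_\varphi-\nu_\varphi\|\,\sup|\varphi'-\varphi|.
\end{equation}

\begin{prop}\label{competitor}
There are $\eta_1,C>0$, depending only on $M,X,\Lambda$, with the following property. If $\omega=\ddb\varphi\in\K(\Lambda)$ and $\eta(\omega)\le\eta_1$, then $\inf\D>-\infty$, and for each $r\ge1$ there is $\varphi'\in\mathcal H$ with
\begin{equation}\label{exp}
|\varphi'-\varphi|\le Cr,\qquad\D(\varphi')\le\inf\D+e^{-r}.
\end{equation}
In particular $\M$ is bounded below, and \eqref{loj} holds.
\end{prop}

\begin{proof}
Otherwise there are $\omega_i\in\K(\Lambda)$ with $\eta(\omega_i)\to0$ for which the first assertion fails with $C=i$. Apply the preceding results to this sequence. For large $i$, let $\lambda$ be the subgroup attached to $z_i$ in Lemma \ref{slice}. For $j\ge0$, let $\varphi^j\in\mathcal H$ be the pull-back to $M$ of the metric given by Proposition \ref{glue} at $\lambda(2^{-j})z_i$. The weights of $\lambda$ are bounded, so uniformly in $i$ and $j$,
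$$|\varphi^0-\varphi_i|\le C,\qquad|\varphi^{j+1}-\varphi^j|\le C,\qquad\|\mu_{\varphi^j}-\nu_{\varphi^j}\|\le C2^{-aj}.$$
For any $\varphi''\in\mathcal H$ and $l>j$, repeated use of \eqref{convex} gives
$$\D(\varphi^j)\le\D(\varphi^l)+C2^{-aj}\le\D(\varphi'')+C2^{-al}\big(l+\sup|\varphi''-\varphi^0|\big)+C2^{-aj}.$$
Letting $l\to\infty$, we get $\D(\varphi^j)\le\inf\D+C2^{-aj}$. Taking $j$ comparable to $r$ gives \eqref{exp} with $C$ independent of $i$, a contradiction.

Finally, \eqref{convex}, \eqref{exp} and Lemma \ref{small} give
$$\eps(\omega)\le\D(\varphi)-\bar w-\inf\D\le C\eta r+e^{-r}.$$
Take $r=\log\frac1\eta$, or let $r\to\infty$ if $\eta=0$.
\end{proof}

\section{Distance functions along the continuity path}

We first compare the two ends of an arbitrary path in $\K(\Lambda,D)$. Write $\nabla\nabla f$ for the $(2,0)$-part of the Hessian of $f$. We define the \emph{length} of a path $\varphi_t$ to be $\int\|\nabla\nabla\dot\varphi_t\|_{L^2(\mu_t)}dt$.

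\begin{prop}\label{distance}
If $\omega_0$ and $\omega_1$ are joined by a smooth path of length $\ell$ in $\K(\Lambda,D)$, then
$$\mathbf d((M,\omega_0),(M,\omega_1))+d_{GH}((M,\omega_0),(M,\omega_1))^{n+1}\le C\ell.$$
\end{prop}

\begin{proof}
Pull back by the flow of $-\frac12\nabla\dot\varphi_t$. Then $\omega_t$ and $\theta_t$, and hence $\mu_t=\mu$, become independent of $t$. The derivative of the Riemannian metric becomes minus the $J$-anti-invariant part of $\operatorname{Hess}\dot\varphi_t$. The distance $d_t(x,y)$ is Lipschitz in $t$, and where it is differentiable,
$$|\partial_td_t(x,y)|^2\le CD\int_{\gamma_{xy}}|\nabla\nabla\dot\varphi_t|^2.$$
By \eqref{segment} and Minkowski's inequality, for sets $A,B$ of measure at least $\beta$,
\begin{equation}\label{average}
\Big(\frac1{\mu(A)\mu(B)}\int_{A\times B}|d_1-d_0|^2\,d\mu\,d\mu\Big)^{1/2}\le C\beta^{-1/2}\ell.
\end{equation}
The choice $A=B=M$ bounds $\mathbf d$.

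For $d_{GH}$ we may assume $0<\ell\le1$. Put $r=\ell^{1/(n+1)}$, and let $\mathcal A$ be the collection of all $r$-balls of $d_0$ and of $d_1$. Each has measure at least $cr^{2n}$. So for $A,B\in\mathcal A$ the right side of \eqref{average} is at most $Cr$. Taking $B=A$, we find for $k=0,1$ a point $x_k(A)$ whose mean $d_k$-distance to the points of $A$ is at most $Cr$. When $A$ is given as a $d_k$-ball, we take $x_k(A)$ to be its centre. Then $d_k(x_k(A),x_k(B))$ is within $Cr$ of the mean of $d_k$ on $A\times B$. By \eqref{average}, the pairs $(x_0(A),x_1(A))$ form a correspondence of distortion at most $Cr$.
\end{proof}

From now on $\M$ is bounded below. Write $\alpha=\ddb\psi$ with $\psi\in\mathcal H$. Equation \eqref{path} says that
\begin{equation}\label{MA}
\mu_\varphi=\mathrm{const}\cdot e^{-s\varphi-(1-s)\psi}.
\end{equation}
For every $s<1$ it has a solution $\varphi_s=\psi+\phi_s$, unique up to a constant and smooth in $(s,\psi)$; see [Zh], [TZ1], [WZ1]. For $s<0$ the same proof applies, with the $C^0$-estimate given by the maximum principle. Normalize $E(\psi)=0$, and put
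$$b(s)=E(\varphi_s)-\int_M\phi_s\,d\mu_s.$$
This is the modified functional $I-J$ of [TZ1], evaluated at $\phi_s$.

\begin{lem}\label{speed}
For fixed $\psi$,
\begin{equation}\label{bochner}
\|\nabla\nabla\dot\varphi_s\|^2_{L^2(\mu_s)}\le b'(s)=-\frac1{1-s}\frac d{ds}\M(\varphi_s).
\end{equation}
For fixed $s$, the solutions for $\psi_t=(1-t)\psi_0+t\psi_1$, $0\le t\le1$, form a path of length at most $\big((1-s)\osc(\psi_1-\psi_0)\big)^{1/2}$.
\end{lem}

\begin{proof}
Let both $s$ and $\psi$ vary. Differentiating \eqref{MA} gives
$$\Delta_X\dot\varphi+s\dot\varphi=-q+\mathrm{const},\qquad q=\dot s(\varphi-\psi)+(1-s)\dot\psi.$$
Since $\Ric_X(\omega)\ge s\omega$, the weighted Bochner formula yields
$$\int|\nabla\nabla\dot\varphi|^2d\mu\le\int\big((\Delta_X\dot\varphi)^2-s|\partial\dot\varphi|^2\big)d\mu=\int(\Delta_X\dot\varphi+s\dot\varphi)\Delta_X\dot\varphi\,d\mu=-\int q\,d\dot\mu.$$
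In the first case $q=\phi_s$, and $-\int\phi_s\,d\dot\mu=b'$. Also $w=-(1-s)\phi_s+\mathrm{const}$, so $\dot\M=-(1-s)b'$. In the second case $q=(1-s)(\psi_1-\psi_0)$ does not depend on $t$. The right side then integrates to $\int q\,(d\mu_0-d\mu_1)\le\osc q$.
\end{proof}

\section{Convergence of almost K\"ahler-Ricci solitons}

We are ready to prove the main theorems. Put $\tau=1-s$, and let $\ell(\tau)$ be the length of the path \eqref{path} over $[1-\tau,1)$. For $s\ge\frac12$ we have $\omega_s\in\K(1,D)$ by Lemma \ref{small}. Since $\alpha>0$, we also have
\begin{equation}\label{etas}
\eta(\omega_s)=\tau\int_M|\alpha-\omega_s|\,\omega_s^n\le C\tau\int_M(\operatorname{tr}_{\omega_s}\alpha+n)\,\omega_s^n\le C\tau.
\end{equation}
Neither $D$ nor this $C$ depends on $\alpha$.

\begin{lem}\label{logb}
For fixed $\alpha$ and $s\ge\frac12$, we have $\osc\phi_s\le C(b(s)+1)$ and $b(s)\le C\log\frac1\tau$.
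\end{lem}

\begin{proof}
Apply \eqref{green} to $\phi_s$ on $(M,\alpha)$ and to $-\phi_s$ on $(M,\omega_s)$. This gives $\osc\phi_s\le I+C$, where $I=\int\phi_s(d\mu_\psi-d\mu_s)$. Since $I\le C(I-J)$ with $C=C(M,X)$ [TZ1], the first bound follows.

By the convexity used in \eqref{convex}, $\varphi_s$ minimizes
$$\D_s(\varphi)=-sE(\varphi)-\log\int_Me^{-s\varphi-\tau\psi}.$$
From \eqref{MA} one computes $\D_s(\varphi_s)=\M(\varphi_s)+\tau b(s)$. Moreover $\D_s(\varphi')\le\D(\varphi')+2\tau\sup|\varphi'-\psi|$. Hence, for all $\varphi'\in\mathcal H$,
\begin{equation}\label{bbound}
\tau b(s)\le\D(\varphi')-\inf\D+2\tau\sup|\varphi'-\psi|.
\end{equation}
By \eqref{etas}, we can apply \eqref{exp} at one fixed point of the path. This gives $\tau b(s)\le e^{-r}+C\tau r$. Take $r=1+\log\frac1\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $a_j=b(1-2^{-j-1})-b(1-2^{-j})\ge0$. By Lemma \ref{logb}, $\sum_{j=1}^la_j\le Cl$. By \eqref{bochner} and the Cauchy-Schwarz inequality,
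$$2^k\ell(2^{-k})^2\le2^k\Big(\sum_{j\ge k}(2^{-j}a_j)^{1/2}\Big)^2\le C\sum_{j\ge k}2^{-(j-k)/2}a_j.$$
Therefore
\begin{equation}\label{length}
\ell(\tau)^2\le C\tau\log\frac1\tau\quad(\tau\le\tfrac12),\qquad\sum_{k=1}^l2^k\ell(2^{-k})^2\le Cl.
\end{equation}
By \eqref{etas} and Theorem \ref{compact}, some sequence $\omega_{s_i}$ with $s_i\to1$ converges to a soliton $Y$. Proposition \ref{distance} gives $\delta(s)\le C\ell(\tau)^2$, which proves \eqref{rate}. By the second part of Lemma \ref{speed} and Proposition \ref{distance}, the metric measure space $Y$ does not depend on $\alpha$. The upper bound in \eqref{growth} is contained in Lemma \ref{logb}.

For the lower bound, we show that the projective embeddings also converge at the rate $\ell(\tau)$. Let $\xi=\nabla^{1,0}\dot\varphi_s$. For $\sigma\in H_j$ put $\mathcal P\sigma=j\dot\varphi_s\sigma+\nabla_\xi\sigma$. This operator obeys the Leibniz rule. For fixed holomorphic $\sigma,\sigma'$, direct computation and integration by parts give
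$$\bar\partial(\mathcal P\sigma)=\nabla_{\bar\partial\xi}\sigma,\qquad\frac d{ds}\langle\sigma,\sigma'\rangle=-\langle\mathcal P\sigma,\sigma'\rangle.$$
Let $\Pi$ be the orthogonal projection onto $H_m$. Evolve an orthonormal weight basis $\sigma=(\sigma_a)$ of $H_m$ from $s=\frac12$ by $\dot\sigma_a=\frac12\Pi\mathcal P\sigma_a$. It remains an orthonormal weight basis, and we may assume that it defines the embeddings converging to $Y$ along $s_i$. H\"ormander's estimate and \eqref{sections} give
$$\|\mathcal P\sigma_a-\Pi\mathcal P\sigma_a\|\le C\|\nabla\nabla\dot\varphi_s\|_{L^2}.$$

Fix a degree $d$ in which $Y$ is cut out, and let $Q$ be a polynomial of degree $d$ and norm $1$ which vanishes on $Y$. By the Leibniz rule, $\frac d{ds}Q(\sigma)-\frac12\mathcal PQ(\sigma)$ has norm at most $C\|\nabla\nabla\dot\varphi_s\|_{L^2}$. So the same bound holds for $\big|\frac d{ds}\|Q(\sigma)\|\big|$. Since $\|Q(\sigma)\|\to0$ along $s_i$, we get $\|Q(\sigma(s))\|\le C\ell(\tau)$.

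Let $M'\subset\mathbb P^N$ be the embedding at $s=\frac12$, and write $\sigma(s)=g_s\sigma(\frac12)$ with $g_s\in G$. For $g\in G$, let $\varrho(g)$ be the maximum of $|Q(Z)|$ over all such $Q$ and all unit vectors $Z$ over $gM'$. By \eqref{sections}, Lemma \ref{bergman} and \eqref{length}, we have $\varrho(g_s)\le C\tau^{1/3}$.

If $(M,X)$ has no soliton, then $gM'\ne Y$ for every $g$, so $\varrho>0$. The minimum of $\varrho$ on $\{\|g\|\|g^{-1}\|\le t\}$ is then a positive semialgebraic function of $t$, and so is at least $ct^{-C}$. Hence $\|g_s\|\|g_s^{-1}\|\ge c\tau^{-c}$. On the other hand, the $L^2$-norms and sup-norms on $H_m$ are uniformly equivalent by \eqref{sections}, so $\|g_s\|\|g_s^{-1}\|\le Ce^{m\osc\phi_s}$. This proves \eqref{growth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Take $Y$ as above. By Proposition \ref{competitor}, only \eqref{stab} remains. Given $\omega\in\K(\Lambda)$, put
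$$s_0=-\Lambda-1,\qquad\alpha=\frac{\Ric_X(\omega)-s_0\omega}{1-s_0}>0.$$
Then $\omega=\omega_{s_0}$ for this $\alpha$, and $\omega_s\in\K(\Lambda+1)$ for $s_0\le s<1$. All constants below are independent of $\alpha$.

Let $f(\tau)=\eps(\omega_{1-\tau})$. By \eqref{bochner}, $f$ is nondecreasing, so $f\le\eps=\eps(\omega)$. By \eqref{loj} and \eqref{etas}, $f(\tau)\le C\tau\log\frac1\tau$ for small $\tau$. By \eqref{bochner} and the Cauchy-Schwarz inequality, the part $\tau_1\le\tau\le\tau_2$ of the path has length at most $(f(\tau_2)\log(\tau_2/\tau_1))^{1/2}$. If $\eps=0$, the whole path has length zero. Otherwise we apply this bound to $[\eps,\Lambda+2]$ and to each interval $[2^{-j-1}\eps,2^{-j}\eps]$, and obtain
$$\ell(\Lambda+2)^2\le C\eps\log\tfrac1\eps.$$

It remains to bound the diameter. It is at most $D$ for $s\ge\frac12$. Suppose that it is at most $D+1$ on $[s_1,\frac12]$, where $s_1\ge s_0$. Apply Proposition \ref{distance} in $\K(\Lambda+1,D+1)$. If $\eps_0$ is small, it shows that $\omega_{s_1}$ has diameter at most $D+\frac12$. By continuity, the whole path lies in $\K(\Lambda+1,D+1)$. The path converges to $Y$, so Proposition \ref{distance} gives \eqref{stab}.
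\end{proof}

\begin{prop}\label{sharp}
{\rm i)} If $(M,X)$ has no soliton, there are $\omega_i$ with $\Ric_X(\omega_i)>0$, $\eta(\omega_i)\to0$ and $\eps(\omega_i)\ge c\,\eta(\omega_i)$.

{\rm ii)} On $(\mathbb P^n,0)$ there are $\omega_i$ with $\Ric(\omega_i)>0$, $0<\eps(\omega_i)\to0$ and $\mathbf d((M,\omega_i),Y)^2\ge c\,\eps(\omega_i)$.
\end{prop}

\begin{proof}
i) By \eqref{growth} and Lemma \ref{logb}, $\sum_{j=1}^la_j\ge cl-C$. So $a_j\ge c/2$ for infinitely many $j$. By \eqref{bochner}, $\eps(\omega_{1-2^{-j}})\ge2^{-j-1}a_j$. Now use \eqref{etas}.

ii) Here $Y$ is $\mathbb P^n$ with its K\"ahler-Einstein metric $\omega_0$. Let $\omega_t=\omega_0+t\ddb v$, where $v$ is chosen so that the variation $\dot R$ of the scalar curvature is not identically zero. Then $\eps(\omega_t)=O(t^2)$. Let $F\ge0$ be a smooth cut-off function equal to $1$ near $0$, and put
$$h_t(x)=\int_MF(d_t(x,y)/r)\,d\mu_t(y).$$
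The function $h_0$ is constant. By the expansion of the volume of small balls, $\partial_th_t|_{t=0}=-c\,r^{2n+2}(\dot R+O(r))$, which is not identically zero for a small fixed $r$. So $\|h_t-h_0\|_{L^2(\mu_t)}\ge c|t|$ for small $t$. By the definition of $\mathbf d$, this norm is at most $C\,\mathbf d((M,\omega_t),Y)$.
\end{proof}

We end with an application to the flow, where again the limit may be singular.

\begin{cor}
If $\M$ is bounded below, then each $T$-invariant solution $\alpha_t=\ddb\psi_t$ of the modified K\"ahler-Ricci flow satisfies $\eps(\alpha_t)\le Ct^{-1}(\log t)^2$ for $t\ge2$.
\end{cor}

\begin{proof}
Let $y(t)=\D(\psi_t)-\inf\D$. Then $-y'=\int w\,d\nu-\bar w$ is a sum of two relative entropies. So $-y'\ge-\bar w$, and $-y'\ge\|\mu-\nu\|^2$ by Pinsker's inequality.

The Sobolev and Poincar\'e constants of $\alpha_t$ are uniform, by Perelman's estimates [ST], by [ZQ], and by Futaki's weighted Poincar\'e inequality. So the first bound in Lemma \ref{logb} is uniform for $\alpha=\alpha_t$. Fix $s$ so that \eqref{etas} gives $\eta(\omega_s)\le\eta_1$. By \eqref{bbound} with $\varphi'=\psi_t$, we have $b(s)\le y(0)/\tau$. Thus $\osc\phi_s\le C$ uniformly in $t$, and \eqref{exp} holds with $\varphi=\psi_t$.

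By \eqref{convex}, $y\le Cr\|\mu-\nu\|+e^{-r}$ for all $r\ge1$. Taking $r=\log(e+2/y)$ gives $y'\le-cy^2/\log^2(e+2/y)$. Hence $y\le Ct^{-1}(\log t)^2$. Finally, $\M$ decreases along the flow, so
$$\eps(\alpha_{t+1})\le\int_t^{t+1}(y-\bar w)\le2y(t).\qedhere$$
\end{proof}

\end{document}
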